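\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The step Sidorenko property of toroidal grids:\\ a short counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\'al', Martins, Pach and Wrochna proved that a Cartesian product of two or more cycles
has the step Sidorenko property exactly when it is a hypercube.
Their theorem answered a question of Hatami by providing
bipartite edge-transitive graphs that are not weakly norming.
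We give a short proof, which treats all dimensions and cycle lengths at once.
It counts homomorphisms to the product of a path and a theta graph with $s$ branches:
the step Sidorenko property would bound a count that is at least $s^2$ by one that is $O(s)$.
\end{abstract}

\section{Introduction}

A graph $H$ has the \emph{Sidorenko property} if, for a given edge density,
the density of $H$ is smallest in quasirandom graphs.
Trees, even cycles and complete bipartite graphs have this property~\cite{Sid93}, and so do hypercubes~\cite{Hat10}.
Sidorenko~\cite{Sid93} conjectured that all bipartite graphs do;
a counterexample has recently been announced~\cite{Ope26}.
We are concerned with the stronger \emph{step Sidorenko property}.
It asks that the density of $H$ never increases when the host graph is split into parts and
the edges inside each part and between each pair of parts are spread evenly.

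This property comes from the study of \emph{weakly norming} graphs,
whose densities define norms (see Section~\ref{sec-prelim}).
Examples were found by Hatami~\cite{Hat10} and,
using finite reflection groups, by Conlon and Lee~\cite{ConL17}.
Weakly norming graphs have the step Sidorenko property~\cite[Proposition~14.13]{Lov12}, and
Dole\v zal, Greb\'ik, Hladk\'y, Rocha and Rozho\v n~\cite{DolGHRR22} proved the converse for connected graphs.

Hatami asked whether a bipartite edge-transitive graph must be weakly norming.
Kr\'al', Martins, Pach and Wrochna~\cite{KraMPW19} gave a negative answer by proving that
a toroidal grid $C_{\ell_1}\cart\cdots\cart C_{\ell_k}$, $k\ge 2$,
has the step Sidorenko property exactly when $\ell_1=\cdots=\ell_k=4$.
Their proof has three stages.
A second order perturbation of a blow-up, with weights obtained from a Vandermonde system,
shows that a matrix of constrained homomorphism counts is positive semidefinite.
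This forces the grid to have an endomorphism with three special properties.
Finally, a case analysis and an induction along a cycle exclude such an endomorphism.

Further obstructions have been found since.
Lee and Sch\"ulke~\cite{LeeS21} used convexity of homomorphism densities to show that
$K_{5,5}\setminus C_{10}$ and the prisms $C_{2m}\cart K_2$, $m\ge 3$, are not weakly norming, and
Sidorenko~\cite{Sid20} showed that weakly norming graphs are edge-transitive.
Neither result covers grids with cycles of equal length, and
we know of no proof for these grids other than those in~\cite{KraMPW19}.

In Section~\ref{sec-grids}, we prove the theorem of Kr\'al' et al.\ in full by comparing two crude counts.
We keep two of their ideas:
splitting one vertex of the host graph, and
using vertex weights exponential in the distance from a root.
The use of convexity follows~\cite{DolGHRR22,LeeS21}, although no result of these papers is needed.
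The new ingredients are the host graph and the way homomorphisms to it are counted.
The inequality that we test fails in this host by an unbounded factor.
As a result, the proof needs no matrix, no local bijectivity constraints and no analysis of endomorphisms,
and it also covers the prisms above.
As in~\cite{KraMPW19}, the positive case is Hatami's theorem on hypercubes.
In Section~\ref{sec-general}, which is not used for grids,
we show that our first lemma also gives the general matrix condition of~\cite{KraMPW19}.

\section{Preliminaries}
\label{sec-prelim}

Graphs are finite and simple.
We write $|H|$ and $\|H\|$ for the numbers of vertices and edges of $H$,
$N(v)$ for the neighborhood of a vertex $v$, and $\one_S$ for the indicator vector of a set $S$.
The \emph{Cartesian product} $G_1\cart\cdots\cart G_k$ has vertex set $V(G_1)\times\cdots\times V(G_k)$;
two tuples are joined if they are adjacent in one coordinate and equal in all others.
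The distance of two tuples is the sum of the distances of their coordinates.
We use the convention $C_2=K_2$.

\subsection{Homomorphisms and graphons}

A \emph{weighted graph} $G$ carries a non-negative weight $w$ on each vertex and each edge.
The weight of a homomorphism $f\colon H\to G$ is
\[w(f)=\prod_{v\in V(H)}w(f(v))\prod_{vv'\in E(H)}w(f(v)f(v')),\]
and $\hom(H,G)$ is the total weight of all such homomorphisms.
For a bounded symmetric measurable function $W$ on $[0,1]^2$, let
\[t(H,W)=\int_{[0,1]^{V(H)}}\prod_{vv'\in E(H)}W(x_v,x_{v'})\,\mathrm{d}x.\]
The graph $H$ is \emph{weakly norming} if $W\mapsto t(H,|W|)^{1/\|H\|}$ is a norm, and
$W$ is a \emph{graphon} if its values lie in $[0,1]$.

Suppose that $G$ has positive vertex weights and edge weights at most one.
Split $[0,1]$ into intervals $J_u$, $u\in V(G)$, with lengths proportional to $w(u)$.
The graphon $W_G$ equals $w(uu')$ on $J_u\times J_{u'}$ for each edge $uu'$ and is zero elsewhere.
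It satisfies $\hom(H,G)=t(H,W_G)\bigl(\sum_u w(u)\bigr)^{|H|}$.

\subsection{Step Sidorenko property}

Given a finite partition $\PP$ of $[0,1]$ into sets of positive measure,
let $W^{\PP}$ be obtained by averaging $W$ over each set $J\times J'$ with $J,J'\in\PP$.
A graph $H$ has the \emph{step Sidorenko property} if $t(H,W^{\PP})\le t(H,W)$ for all graphons $W$ and all such $\PP$.
Taking $W=W_{K_2}$ and the partition with one part shows that $H$ must then be bipartite.
We quote two results, which are needed only for the positive case of Theorem~\ref{thm-grids}:
every hypercube is weakly norming~\cite[Theorems~2.8 and~2.9(iii)]{Hat10}, and
every weakly norming graph has the step Sidorenko property~\cite[Proposition~14.13]{Lov12}.

\section{Grids}
\label{sec-grids}

We start by adding a vertex of small weight to a weighted graph $G$,
joined to each $u\in V(G)$ by an edge of weight $x_u$.
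Its first order effect on $\hom(H,G)$ is given by the polynomial
\[\Phi(x)=\sum_{v\in V(H)}\;\sum_{f\colon H-v\to G}w(f)\prod_{v'\in N(v)}x_{f(v')},\]
where the inner sum is over homomorphisms.

\begin{lemma}
\label{lem-convex}
Let $H$ have the step Sidorenko property, and
let $G$ have positive vertex weights and edge weights at most one.
Then $\Phi$ is convex on $[0,1]^{V(G)}$.
\end{lemma}

\begin{proof}
For $x,y\in[0,1]^{V(G)}$, form $G_{x,y}$ by adding to $G$ two non-adjacent vertices of weight $\varepsilon$,
joined to $V(G)$ by edges with weights given by $x$ and by $y$, respectively. Then
\[\hom(H,G_{x,y})=\hom(H,G)+\varepsilon\bigl(\Phi(x)+\Phi(y)\bigr)+O(\varepsilon^2).\]
Let $z=(x+y)/2$, and let $\PP$ consist of the intervals $J_u$, $u\in V(G)$, and
the union of the intervals of the two new vertices.
Since $(W_{G_{x,y}})^{\PP}=W_{G_{z,z}}$, we have
\begin{equation}
\hom(H,G_{z,z})\le\hom(H,G_{x,y}).\label{eq-average}
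\end{equation}
Letting $\varepsilon\to0$ gives $2\Phi(z)\le\Phi(x)+\Phi(y)$, which suffices as $\Phi$ is continuous.
\end{proof}

Let $H$ and $G$ be connected unweighted graphs with roots $o$ and $r$, respectively.
Call a homomorphism $f\colon H\to G$ \emph{taut} if $\dist(r,f(v))=\dist(o,v)$ for every $v\in V(H)$.
For $S\subseteq N(r)$, let $T(S)$ be the number of taut homomorphisms with $f(N(o))\subseteq S$.

\begin{lemma}
\label{lem-taut}
If $H$ is vertex-transitive of degree $d$ and has the step Sidorenko property,
then all disjoint sets $A,B\subseteq N(r)$ satisfy
\[T(A\cup B)\le 2^{d-1}\bigl(T(A)+T(B)\bigr).\]
\end{lemma}

\begin{proof}
Give each vertex $u$ of $G$ weight $\gamma^{\dist(r,u)}$, where $\gamma>1$, and each edge weight one.
As $\Phi$ is convex and homogeneous of degree $d$,
\[\Phi(\one_{A\cup B})\le 2^{d-1}\bigl(\Phi(\one_A)+\Phi(\one_B)\bigr).\]
Let $S\subseteq N(r)$. Since $H$ is vertex-transitive and $w(r)=1$,
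the number $\Phi(\one_S)/|H|$ is the total weight of the homomorphisms $f\colon H\to G$ with $f(o)=r$ and $f(N(o))\subseteq S$.
Put $L=\sum_v\dist(o,v)$.
Homomorphisms do not increase distances,
so such an $f$ has weight $\gamma^L$ if it is taut and at most $\gamma^{L-1}$ otherwise.
Hence $\Phi(\one_S)/(|H|\gamma^L)\to T(S)$ as $\gamma\to\infty$, and the lemma follows.
\end{proof}

We now prove the main theorem, which for $\ell_1,\ldots,\ell_k\ge3$ is~\cite[Corollary~6]{KraMPW19}.
The host graph will have $s$ parallel branches.
The two halves of a longest cycle in the product can choose their branches independently,
but a taut homomorphism counted by $T(A)$ or $T(B)$ will be confined to a single branch.

\begin{theorem}
\label{thm-grids}
Let $k\ge2$ and $\ell_1,\ldots,\ell_k\ge 2$.
The graph $H=C_{\ell_1}\cart\cdots\cart C_{\ell_k}$ has the step Sidorenko property
if and only if $\ell_i\in\{2,4\}$ for every $i$.
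\end{theorem}

\begin{proof}
If all $\ell_i$ lie in $\{2,4\}$, then $H$ is a hypercube, and if some $\ell_i$ is odd, then $H$ is not bipartite.
So we may assume that $\ell_i=2m_i$ for all $i$ and that $m=m_1=\max_i m_i\ge3$.
Identify $V(H)$ with $\ZZ_{\ell_1}\times\cdots\times\ZZ_{\ell_k}$, with unit vectors $e_1,\ldots,e_k$, and
put $o=(0,\ldots,0)$, $o^*=(m_1,\ldots,m_k)$ and $n=m_2+\cdots+m_k$.

Let $\Theta$ consist of two vertices $p$ and $q$ joined by $s$ internally disjoint paths with $m$ edges each,
called \emph{branches}, and let $P$ be the path with vertices $0,1,\ldots,n$.
The host graph is
\[G=\Theta\cart P,\qquad\text{with root } r=(p,0).\]
Split $N(r)$ into $A=N_\Theta(p)\times\{0\}$ and $B=\{(p,1)\}$.

For each ordered pair of branches,
map the two paths from $0$ to $m$ in $C_{\ell_1}$ onto these branches, sending $0$ to $p$, and
map each vertex of the bipartite graph $C_{\ell_2}\cart\cdots\cart C_{\ell_k}$ to its distance from the origin.
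The product of these two maps is a taut homomorphism from $H$ to $G$. Hence $T(A\cup B)\ge s^2$.

Now let $f$ be any taut homomorphism, and let $\theta(v)$ be the first coordinate of $f(v)$.
Give a vertex $v$ of $H$ \emph{color} $c$ if $\theta(v)$ is an inner vertex of the $c$-th branch, and
leave $v$ uncolored if $\theta(v)\in\{p,q\}$.
We claim that
\begin{equation}
\text{if two different colors occur, then $f(N(o))$ meets both $A$ and $B$.}\label{eq-claim}
\end{equation}

A \emph{geodesic of type} $\sigma\in\{-1,1\}^k$ is a path from $o$ to $o^*$ that
makes $m_i$ steps $\sigma_ie_i$ for each $i$, in any order.
Every vertex of $H$ lies on a geodesic.
The only vertex of $G$ at distance $m+n$ from $r$ is $(q,n)$,
so $f$ maps each geodesic to a shortest path from $(p,0)$ to $(q,n)$, and
such a path traverses exactly one branch.
Thus exactly one color occurs on a geodesic, and it occurs on at least $m-1\ge2$ vertices.
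Swapping two consecutive steps changes at most one vertex, and so it preserves this color.
Therefore the color of a geodesic depends only on its type.

If two colors occur,
then there are types $\sigma$ and $\sigma'$ that differ in a single coordinate $j$ and have different colors.
A vertex that lies on geodesics of both types must be uncolored.
This applies to $\sigma_ie_i$ for any $i\ne j$, so $f(\sigma_ie_i)\in B$.
It also applies to all vertices of a path from $m_je_j=-m_je_j$ to $o^*$ that makes $m_i$ steps $\sigma_ie_i$ for each $i\ne j$.
Since $p$ and $q$ are not adjacent, $\theta$ is constant on this path, and so $\theta(m_je_j)=\theta(o^*)=q$.
Along $o,e_j,\ldots,m_je_j$, the map $\theta$ thus gets from $p$ to $q$ in $m_j\le m$ steps,
so it moves at every step. In particular, $f(e_j)\in A$. This proves~\eqref{eq-claim}.

By~\eqref{eq-claim}, a homomorphism counted by $T(A)$ or $T(B)$ maps $H$ into the product of a single branch and $P$.
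Hence $T(A),T(B)\le Ks$, where $K=\bigl((m+1)(n+1)\bigr)^{|H|}$ does not depend on $s$.
The graph $H$ is vertex-transitive of degree at most $2k$.
If it had the step Sidorenko property, Lemma~\ref{lem-taut} would give $s^2\le 4^kKs$, which fails for large $s$.
\end{proof}

Taking cycles of equal length gives the answer to Hatami's question.

\begin{corollary}
\label{cor-hatami}
For $k\ge2$ and even $\ell\ge6$,
the Cartesian product of $k$ copies of $C_\ell$ is bipartite and edge-transitive but not weakly norming.
\end{corollary}

\begin{proof}
The product is bipartite because $\ell$ is even, and
translations together with permutations of coordinates act transitively on its edges.
The proof of Theorem~\ref{thm-grids} derived a contradiction from~\eqref{eq-average} alone.
For a weakly norming graph, \eqref{eq-average} follows from the triangle inequality,
since $W_{G_{z,z}}$ is the average of $W_{G_{x,y}}$ and $W_{G_{y,x}}$, which have the same norm.
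\end{proof}

\section{General Condition}
\label{sec-general}

The matrix condition of Kr\'al' et al.~\cite[Theorem~3]{KraMPW19} has applications beyond grids,
so we show that it too follows from Lemma~\ref{lem-convex}.
The interpolation step below is their idea.
They also assume that $u_1,\ldots,u_k$ are pairwise non-adjacent, which is not needed.
A sum over $v_1v_0v_2$ ranges over all $v_0\in V(H)$ and all ordered pairs of distinct neighbors $v_1,v_2$ of $v_0$.

\begin{theorem}
\label{thm-general}
Let $u_1,\ldots,u_k$ be neighbors of a vertex $u_0$ in a weighted graph $G$, and
let $u_0\in U_i\subseteq N(u_i)$ for each $i$.
Let $M_{ij}$ be the sum over $v_1v_0v_2$ of the total weight of the homomorphisms $H\to G$ that
send $v_0,v_1,v_2$ to $u_0,u_i,u_j$ and map $N(v_1)$ and $N(v_2)$ bijectively onto $U_i$ and $U_j$, respectively.
If $H$ has the step Sidorenko property, then $M$ is positive semidefinite.
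\end{theorem}

\begin{proof}
By scaling and continuity, we may assume that vertex weights are positive and edge weights are at most one.
For any weighted graph $G'$ of this kind, Lemma~\ref{lem-convex} shows that
the Hessian of $\Phi$ is positive semidefinite inside $[0,1]^{V(G')}$, and hence on its boundary too. That is,
\begin{equation}
\sum_{v_1v_0v_2}\;\sum_{f\colon H-v_0\to G'}w(f)\,g_{f(v_1)}\,g_{f(v_2)}\prod_{v\in N(v_0)\setminus\{v_1,v_2\}}x_{f(v)}\ge0
\label{eq-hessian}
\end{equation}
for all $x\in[0,1]^{V(G')}$ and $g\in\RR^{V(G')}$.

Fix $a\in\RR^k$. Let $Z_i=U_i\setminus\{u_0\}$, and let $X\subseteq[0,1]$ have $|H|+1$ elements.
A polynomial $R$ of degree at most $|H|$ in the variables $z_u$, $u\in Z_i$, is determined by its values on $X^{Z_i}$.
So there are reals $b_{i,z}$ such that, for every such $R$,
the coefficient of $\prod_{u\in Z_i}z_u$ in $R$ equals $\sum_{z\in X^{Z_i}}b_{i,z}R(z)$.

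Form $G'$ by adding to $G$, for each $i$ and each $z\in X^{Z_i}$, a vertex $u_{i,z}$ of weight $\varepsilon w(u_i)$,
joined to each $u\in Z_i$ by an edge of weight $z_uw(u_iu)$.
Set $x_u=w(u_0u)$ for $u\in N_G(u_0)$ and $g_{u_{i,z}}=a_ib_{i,z}w(u_0u_i)$, and
let all other entries of $x$ and $g$ be zero.
The left side of~\eqref{eq-hessian} is a polynomial in $\varepsilon$ divisible by $\varepsilon^2$,
so its coefficient of $\varepsilon^2$ is non-negative.

This coefficient comes from the maps $f$ that send $v_1$ and $v_2$, and nothing else, to new vertices,
say to $u_{i,z}$ and $u_{j,z'}$.
As $H$ is bipartite, $v_1$ and $v_2$ are not adjacent.
Sending $v_0,v_1,v_2$ to $u_0,u_i,u_j$ instead therefore identifies these maps, up to terms equal to zero,
with the homomorphisms $h\colon H\to G$ that send $v_0,v_1,v_2$ to $u_0,u_i,u_j$ and
map $N(v_1)\setminus\{v_0\}$ into $Z_i$ and $N(v_2)\setminus\{v_0\}$ into $Z_j$.
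The contribution of $h$, $z$ and $z'$ is
\[a_ia_j\,\frac{w(h)}{w(u_0)}
\Biggl(b_{i,z}\prod_{v\in N(v_1)\setminus\{v_0\}}z_{h(v)}\Biggr)
\Biggl(b_{j,z'}\prod_{v\in N(v_2)\setminus\{v_0\}}z'_{h(v)}\Biggr).\]
Summed over $z$, the first bracket gives one if $h$ maps $N(v_1)$ bijectively onto $U_i$, and zero otherwise.
The second bracket does the same for $N(v_2)$ and $U_j$.
Hence the coefficient is $a^TMa/w(u_0)$, and so $a^TMa\ge0$.
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{thm-grids} shows where hypercubes and single even cycles escape the obstruction.
A cycle of length at least six gives each branch two inner vertices,
so that changing one vertex of a geodesic cannot change its color.
A second factor supplies the neighbor of $o$ that is mapped to $B$.

Conlon and Lee~\cite{ConL17} conjectured a description of all weakly norming graphs in terms of their cut involutions;
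see~\cite{Cor24} for related work.
A more modest problem is suggested by Theorem~\ref{thm-grids}:
if a Cartesian product of two connected graphs, each with at least one edge, is weakly norming, must it be a hypercube?
Lemma~\ref{lem-taut} applies whenever the factors are vertex-transitive,
but we do not know a suitable host graph for general factors.

\end{document}
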